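\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tcolorbox,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{fact}[lemma]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\gain}{\mathsf{gain}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\ann}{\mathsf{ann}}
\newcommand{\pot}{\mathsf{pot}}

\title{An Almost-Linear-Time High-Accuracy Algorithm\\ for Planar Many-to-Many Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{geometric many-to-many matching}, one is given $n$ colored points in $\R^d$ and must cover them, at minimum total length, by edges joining points of different colors. Bandyapadhyay and Xue gave a $(1+\eps)$-approximation in $O_\eps(n\log n)$ time, and An, Oh and Xue reduced the time to $(1/\eps)^{O(d)}n\log n$. We show that for two colors in the plane, no polynomial dependence on $1/\eps$ is needed. Under any $L_p$-norm, a $(1+\eps)$-approximation can be computed deterministically in $n^{1+o(1)}\log^{O(1)}(1/\eps)$ time, and also in $O(n\log n)+n(1/\eps)^{o(1)}$ time. Earlier algorithms of such accuracy needed about $n^{1.5}$ time. In $\R^d$, we obtain the bound $O(n\log n)+n(1/\eps)^{(d-2)/2+o(1)}$ for two colors and $O(n\log n)+n(1/\eps)^{O(d)}$ for any number of colors. For two colors under the Euclidean norm, we reach high accuracy in subquadratic time in every fixed dimension. The method also solves planar bipartite perfect matching to high accuracy in almost-linear time.
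\end{abstract}

\section{Introduction}

A set of $n$ points in $\R^d$ describes a weighted graph with quadratically many edges, the weights being distances. For optimization problems on such graphs, one hopes for a running time close to $n$. For matching problems, this hope has so far been realized only when the required accuracy is low.

The best studied example is \emph{minimum-weight perfect matching} between red and blue points. In any fixed dimension, it has $(1+\eps)$-approximation algorithms that are near-linear in $n$ and polynomial in $1/\eps$~\cite{ACRX,RA}. In the plane, the exact problem takes near-quadratic time~\cite{KMRSS}. Between these lie the \emph{high-accuracy} algorithms, whose running time is polylogarithmic in $1/\eps$. In the plane they take about $n^{1.5}$ time~\cite{SA}, as does the exact algorithm for bounded integer coordinates~\cite{Sh}. The exponent $1.5$ is inherited from the scaling algorithm of Gabow and Tarjan~\cite{GT}.

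In \emph{many-to-many matching}, or \emph{edge cover}, the chosen edges may share endpoints. Eiter and Mannila~\cite{EM} proposed it as a distance between point sets. For two colors, it can be solved in $O(n\log n)$ time on the line~\cite{Col}. In the plane, Bandyapadhyay, Maheshwari and Smid~\cite{BMS} gave a near-quadratic exact algorithm and an approximation scheme taking about $n^{1.5}$ time. Bandyapadhyay and Xue~\cite{BX} found an $O_\eps(n\log n)$-time scheme for any fixed dimension, any $L_p$-norm and any number of colors, and asked whether its exponential dependence on $1/\eps$ could be made polynomial. An, Oh and Xue~\cite{AOX} achieved $(1/\eps)^{O(d)}n\log n$ time, even in doubling metrics. Oh, Park and Song~\cite{OPS} obtained $n\cdot\mathsf{poly}(\log n,1/\eps)$ time for the more general bipartite matching with penalties. Park and Oh~\cite{PO} solved the Euclidean two-color problem on $[\Delta]^2$ exactly in $n^{1.5}\log\Delta\cdot\mathsf{poly}(\log n)$ time.

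Thus, already for two colors in the Euclidean plane, all these algorithms pay either a power of $1/\eps$ or a factor of about $\sqrt n$ or more.

\begin{tcolorbox}[colback=gray!5!white,colframe=gray!75!black]
\textbf{Question:} Can planar many-to-many matching be $(1+\eps)$-approximated in time almost linear in $n$ and polylogarithmic in $1/\eps$?
\end{tcolorbox}

We show that it can in the classical two-color setting. We also improve the running times in higher dimensions.

\subsection{Our results}

For a set $S$ of colored points, let $E(S)$ be the set of pairs of points of $S$ with different colors. As in~\cite{BX}, the input is assumed to be grouped by color.

\begin{tcolorbox}[colback=gray!5!white,colframe=gray!75!black]
{\sc Geometric Many-to-Many Matching}\\
\textbf{Input:} $n$ distinct colored points $S\subseteq\R^d$, with at least two colors.\\
\textbf{Goal:} Find a subset of $E(S)$ of least total $L_p$-length that touches every point of $S$.
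\end{tcolorbox}

Throughout, $d\ge2$ and $p\ge1$ are fixed, $0<\eps\le\frac12$, and all algorithms are deterministic. Our first theorem strengthens the main theorem of~\cite{BX} and the bound of~\cite{AOX} in $\R^d$.

\begin{theorem}\label{thm-main}
Geometric many-to-many matching in $\R^d$ under the $L_p$-norm can be $(1+\eps)$-approximated in time
\begin{enumerate}[(i)]
\item $O(n\log n)+n\cdot(1/\eps)^{(d-2)/2+o(1)}$ if there are two colors;
\item $O(n\log n)+n\cdot(1/\eps)^{O(d)}$ for any number of colors.
\end{enumerate}
The first term does not depend on $\eps$, and $o(1)$ refers to $\eps\to0$.
\end{theorem}

The term $n\log n$ is needed even on the line~\cite{Col}, and for $d=2$ the exponent of $1/\eps$ in (i) is $o(1)$. Our second theorem answers the question above.

\begin{theorem}\label{thm-high}
With two colors, geometric many-to-many matching can be $(1+\eps)$-approximated in time
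\begin{enumerate}[(i)]
\item $n^{1+o(1)}\log^{O(1)}(1/\eps)$ in $\R^2$ under the $L_p$-norm;
\item $O(n^{2-2/(\lfloor d/2\rfloor+2)+\delta}\log^{O(1)}(1/\eps))$ in $\R^d$ under the Euclidean norm, for any fixed $\delta>0$.
\end{enumerate}
\end{theorem}

Neither theorem restricts the spread of the points. We know of no earlier high-accuracy bound that is subquadratic in every fixed dimension. For odd $d$, the exponent in (ii) equals that of the classical algorithm for the bichromatic closest pair~\cite{AESW}. Both theorems rest on an algorithm for geometric transportation (Theorem~\ref{thm-transport}). That algorithm also computes a bipartite perfect matching in the plane, with additive error $\eps$ times the diameter, in $n^{1+o(1)}\log^{O(1)}(1/\eps)$ time.

The main idea is to approximate the \emph{slacks} $\|r-b\|-y(r)-y(b)$ of a feasible dual solution $y$, and not the distances. We show that in the plane, whatever $y$ is, a directed network of near-linear size represents all slacks within a factor of $2$, up to a truncation and a negligible additive error. A minimum-cost flow in this network closes a constant fraction of the duality gap, so logarithmically many rounds give high accuracy.

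Several ingredients come from earlier work. The penalties and the grid shifting follow~\cite{BX}. Overlapping windows of weights were used for matching by Bernstein et al.~\cite{BCD}. Repeatedly improving a dual solution is the principle of cost scaling~\cite{GT} and of boosting for transshipment~\cite{Zu}. Cabello et al.~\cite{CCCK} ran the almost-linear flow algorithm~\cite{CKL} on compressed geometric graphs. Our network uses portals~\cite{Ar} and resembles the history of a kinetic tournament~\cite{BGH}. The new contribution is the sparse representation of slacks.

\paragraph{Organization.}
Section~\ref{sec-pre} collects notation and known tools. Section~\ref{sec-algo} proves Theorem~\ref{thm-main} and Theorem~\ref{thm-high}(i). Section~\ref{sec-high} supplies the additional construction for Theorem~\ref{thm-high}(ii), and Section~\ref{sec-conclusion} discusses what remains open.

\section{Preliminaries}\label{sec-pre}

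\paragraph{Basic notations.}
We write $\|\cdot\|$ for the $L_p$-norm in any dimension, and $V(E)$ for the set of endpoints of an edge set $E$. Hidden constants may depend on $d$, $p$ and $\delta$. We use the real RAM, with floors, logarithms and powers taking constant time.

\paragraph{Foreign neighbors.}
A \emph{foreign neighbor} of $u\in S$ is a point of $S$ of another color. Let $\phi(u)$ be the distance from $u$ to its nearest foreign neighbor, and let $\Phi(X)=\sum_{u\in X}\phi(u)$. If $u,v$ have the same color, then $|\phi(u)-\phi(v)|\le\|u-v\|$.

\begin{fact}[{\cite[Lemma 2]{BX}}, based on~\cite{CHJ}]\label{fact-ann}
In $O(n\log n)$ time, one can find for every $u\in S$ a foreign neighbor within distance $2\phi(u)$.
\end{fact}

\paragraph{Grids.}
Grid cells are half-open axis-parallel cubes. A cell is \emph{dyadic} if it belongs to a grid through the origin whose cell-size is a power of two. We translate $S$ into the positive orthant. The \emph{compressed quadtree} of $n$ points has the points as leaves. Each internal node has between $2$ and $2^d$ children, and its cell is the smallest dyadic cell containing the points below it. The tree can be built in $O(n\log n)$ time. Given a dyadic cell, one can then find in $O(\log n)$ time the node, if any, whose points are exactly those in that cell~\cite[Chapter 2]{HP}.

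\paragraph{Blocks.}
Let $R,B$ be disjoint sets with $|R|+|B|=k$. A \emph{block} is a nonempty product $R'\times B'\subseteq R\times B$, and its \emph{size} is $|R'|+|B'|$. A \emph{comparison} is a condition $\alpha(r)\le\beta(b)$ or $\alpha(r)<\beta(b)$, where $\alpha,\beta$ are given functions into $\R\cup\{\infty\}$. Range trees give the following.

\begin{fact}\label{fact-range}
The set of pairs in $R\times B$ satisfying $O(1)$ given comparisons can be written as a union of blocks of total size $O(k\log^{O(1)}k)$, within the same time bound.
\end{fact}

If $\alpha(r)+\beta(b)\ge0$ throughout a block, then subtracting $\min\alpha$ from $\alpha$ and adding it to $\beta$ makes both functions nonnegative without changing the sums. We call this \emph{normalizing}.

\paragraph{Flows.}
Van den Brand et al.~\cite[Theorem 1.1]{vdB} compute a minimum-cost flow deterministically in $m^{1+o(1)}\log U\log C$ time, where $m$ is the number of arcs, demands and capacities are integers bounded by $U$, and costs are integers bounded by $C$ in absolute value. By standard flow rounding, the flow may be taken integral.

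\begin{lemma}\label{lem-flow}
Consider a feasible uncapacitated flow problem on an acyclic graph with $m$ arcs, integer lengths in $[0,C]$, and integer supplies and demands, with total supply $U$. In $m^{1+o(1)}\log^{O(1)}(UC+2)$ time, one can find an integral optimal flow and a function $\pot$ such that $\pot(v)-\pot(u)$ is at most the length of each arc $(u,v)$, with equality if the arc carries flow.
\end{lemma}
\begin{proof}
Compute an optimal flow using capacities $U+1$, which are never reached. Its residual graph has no negative cycle. Add a root with zero-length arcs to all vertices, and let $\pot$ be the distance from the root. This function has the required properties. To compute it, find an uncapacitated minimum-cost flow in this graph that sends one unit from the root to every vertex. That flow reaches every vertex and uses only arcs $(u,v)$ of length $\pot(v)-\pot(u)$, so a search of its support determines $\pot$.
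\end{proof}

\paragraph{Transport instances.}
A \emph{transport instance} consists of red \emph{sites} $R$ and blue sites $B$ in $\R^d$. Each site $v$ has an integer multiplicity $\mu(v)\ge1$ and a penalty $\pi(v)\ge0$. We are also given a bound $W$ on all penalties and all distances between sites. Write $k=|R|+|B|$ and $U=\sum_v\mu(v)$. A \emph{plan} is a function $f:R\times B\to\mathbb N$ whose sum $f(v)$ over the pairs containing $v$ is at most $\mu(v)$, for every $v$. It is stored by its nonzero entries. For $c:R\times B\to\R_{\ge0}$, let
\[
\cost_c(f)=\sum_{r,b}f(r,b)\,c(r,b)+\sum_v(\mu(v)-f(v))\,\pi(v).
\]
A plan is \emph{$(\eta,\zeta)$-optimal} if it minimizes $\cost_c$ up to an additive error $\zeta W$, for some $c$ with $\|r-b\|\le c(r,b)\le(1+\eta)\|r-b\|$ for all $r,b$.

\section{The approximation scheme}\label{sec-algo}

We reduce many-to-many matching to transport instances, which we solve by the following theorem.

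\begin{theorem}\label{thm-transport}
Let $\eta,\zeta\in(0,\frac12]$ and $L=\log(U/\zeta)$. Given a transport instance, one can compute
\begin{enumerate}[(i)]
\item an $(\eta,\zeta)$-optimal plan in $(k\eta^{-(d-2)/2})^{1+o(1)}L^{O(1)}$ time, which for $d=2$ is $(0,\zeta)$-optimal;
\item under the Euclidean norm, a $(0,\zeta)$-optimal plan in $O(k^{2-2/(\lfloor d/2\rfloor+2)+\delta}L^{O(1)})$ time.
\end{enumerate}
\end{theorem}

Perfect matching is the case where $|R|=|B|$, all multiplicities are $1$ and all penalties are $W$. Indeed, pairing the unused sites arbitrarily then does not increase the cost.

In Sections~\ref{sec-first}, \ref{sec-second} and~\ref{sec-together}, $\eta=\Theta(\eps)$ is a sufficiently small power of two, and in particular $\eta<\frac1{4d}$. Call a transport instance \emph{small} if $k\le n$ and $k=O(\eta^{-4d})$. Let $\tau\ge1$ be such that an $(\eta,\eta^4)$-optimal plan for any small instance can be found in $O(\tau\max\{k,\sqrt U\})$ time. For now, assume that every $u\in S$ comes with a foreign neighbor $\ann(u)$ such that
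\begin{equation}\label{eq-ann}
\psi(u):=\|u-\ann(u)\|\le(1+O(\eta))\phi(u)\le2\phi(u).
\end{equation}
In Section~\ref{sec-together} we bound $\tau$ and compute $\ann$.

We use the classical translation of edge cover into matching. The \emph{gain} of an edge $(u,v)\in E(S)$ is $g(u,v)=\phi(u)+\phi(v)-\|u-v\|$. Since $\|u-v\|\ge\max\{\phi(u),\phi(v)\}$, we have
\begin{equation}\label{eq-gain}
g(u,v)\le\min\{\phi(u),\phi(v)\}.
\end{equation}
For $X\subseteq S$, let $\gain(X)$ be the largest total gain of a matching (a set of vertex-disjoint edges) in $E(X)$. A matching $M\subseteq E(X)$ is \emph{good for $X$} if $g(M)\ge\gain(X)-O(\eta)\Phi(X)$.

\begin{lemma}\label{lem-cover}
A good matching for $S$ yields a $(1+O(\eta))$-approximate many-to-many matching in $O(n)$ time.
\end{lemma}
\begin{proof}
An optimal cover is a disjoint union of stars. Select one edge of each star. Every other edge has length at least $\phi$ of its leaf, so the optimum satisfies $\opt\ge\Phi(S)-\gain(S)$. By~\eqref{eq-gain}, $\gain(S)\le\Phi(S)/2$, so $\Phi(S)\le2\opt$. Given a good matching $M$, add the edge $(u,\ann(u))$ for every $u\notin V(M)$. The resulting cover has length at most $\Phi(S)-g(M)+O(\eta)\Phi(S)\le(1+O(\eta))\opt$.
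\end{proof}

\subsection{First reduction}\label{sec-first}

Call $X\subseteq S$ \emph{narrow} if $\max_X\psi\le\eta^{-2}\min_X\psi$. We first reduce the problem to narrow sets.

\begin{lemma}\label{lem-first}
Suppose a good matching for any narrow set $X$ can be found in $O(|X|(\tau+\log n))$ time. Then a good matching for $S$ can be found in $O(n(\tau+\log n))$ time.
\end{lemma}

The idea is to settle the points from large scales to small ones, always looking one scale ahead. Let $S_i=\{u\in S:\eta^{-i}\le\psi(u)<\eta^{-i-1}\}$. We maintain a set $P$ of remaining points, initially $S$. Let $i$ be the largest index for which $Y=P\cap S_i$ is nonempty. Compute a good matching $M$ for the narrow set $X=P\cap(S_i\cup S_{i-1})$. Output the set $F$ of edges of $M$ that have an endpoint in $Y$, and continue with $P'=P\setminus(Y\cup V(F))$.

\begin{observation}\label{obs-step}
$g(F)+\gain(P')\ge\gain(P)-O(\eta)\Phi(X)$.
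\end{observation}
\begin{proof}
Let $M^*$ attain $\gain(P)$, and let $N=M^*\cap E(X)$. The graph $(X,M\cup N)$ has maximum degree at most two. Let $Z$ be the vertex set of its components that meet $Y$, and let $M_Z,N_Z$ be the edges of $M,N$ inside $Z$. As $(M\setminus M_Z)\cup N_Z$ is a matching in $E(X)$,
\[
g(N_Z)-g(M_Z)\le\gain(X)-g(M)=O(\eta)\Phi(X).
\]
Obtain a matching $M'$ from $M^*$ by deleting all edges that touch $Z$ and adding $M_Z$. A deleted edge outside $N_Z$ joins a vertex of $Z$ not covered by $N$ to a point of $P\setminus X$. Each component has at most two vertices not covered by $N$, so there are at most $2|Y|$ such edges. By~\eqref{eq-gain}, each has gain less than $\eta^{-i+1}$, which is at most $2\eta\phi(u)$ for every $u\in Y$. Hence $g(M')\ge\gain(P)-O(\eta)\Phi(X)$. Since $Y\subseteq Z$, the edges of $M'$ touching $Y$ are exactly those of $F$. Therefore $M'\setminus F$ is a matching in $E(P')$.
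\end{proof}

Every point lies in at most two of the sets $X$. Summing Observation~\ref{obs-step} over all steps shows that the output edges form a good matching for $S$. The sets $S_i$ are found by sorting, and Lemma~\ref{lem-first} follows.

\subsection{Second reduction}\label{sec-second}

Next, we turn a narrow set into small transport instances.

\begin{lemma}\label{lem-second}
If there are two colors, a good matching for any narrow set $X$ can be found in $O(|X|(\tau+\log n))$ time.
\end{lemma}

We cut $X$ with a coarse grid and then snap it to a fine one. Let $\sigma=\min_X\psi$ and $\Lambda=\sigma\eta^{-2}$, so that $\sigma/2\le\phi(u)\le\Lambda$ on $X$. For $j\in\{1,\dots,1/\eta\}$, let $\varGamma_j$ be the grid of cell-size $2\Lambda/\eta$ with a vertex at $(2\Lambda j,\dots,2\Lambda j)$.

\begin{observation}
In $O(|X|\log n)$ time, one can find $j$ such that the partition $\mathcal Q$ of $X$ induced by $\varGamma_j$ satisfies $\sum_{Q\in\mathcal Q}\gain(Q)\ge\gain(X)-4d\eta\Phi(X)$.
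\end{observation}
\begin{proof}
Call $u$ \emph{exposed} for $j$ if it is at distance less than $2\Lambda$ from a hyperplane of $\varGamma_j$. Each point is exposed for at most $2d$ indices. By sorting these indices, we find the $j$ that minimizes the sum of $\psi$ over the exposed points. This sum is at most $2d\eta\sum_X\psi\le4d\eta\Phi(X)$. An edge of positive gain is shorter than $2\Lambda$, so if $\varGamma_j$ cuts it, its endpoints are exposed. Now delete the cut edges from an optimal matching and apply~\eqref{eq-gain}.
\end{proof}

It remains to find a good matching for each $Q\in\mathcal Q$. Divide $Q$ by a grid of cell-size $\eta\sigma$. The cells have diameter at most $d\eta\sigma<\sigma/2$, so each is monochromatic. Choose one point $v$ of $Q$ from each nonempty cell as a site. Let $\mu(v)$ be the number of points of $Q$ in that cell, and let $\pi(v)=\psi(v)$. This is a small instance with $U=|Q|$ and $W=2d\sigma\eta^{-3}$.

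Every matching $M\subseteq E(Q)$ induces a plan, and every plan lifts to a matching that induces it. Replacing a point $u$ by its site moves it by $O(\eta)\phi(u)$ and changes its penalty $\phi(u)$ by $O(\eta)\phi(u)$. So the cost of the plan under the norm differs from $\Phi(Q)-g(M)$ by $O(\eta)\Phi(Q)$. The empty plan costs $O(\Phi(Q))$, and $\eta^4W=O(\eta)\Phi(Q)$. Hence an $(\eta,\eta^4)$-optimal plan lifts to a good matching for $Q$. This takes $O(|Q|(\tau+\log n))$ time, which proves Lemma~\ref{lem-second}.

\subsection{Third reduction}\label{sec-third}

We now begin the proof of Theorem~\ref{thm-transport}, by reducing it to the approximation of slacks. Fix a transport instance and a function $c:R\times B\to\R_{\ge0}$. A function $y:R\cup B\to\R$ is \emph{feasible} if all \emph{slacks}
\[
s(r,b)=c(r,b)-y(r)-y(b)
\]
are nonnegative. Given $K>0$ and an integer $\ell\ge1$, put $\theta=K/2^\ell$ and call the $\ell+2$ numbers $0,\theta,2\theta,4\theta,\dots,K$ \emph{admissible}. For $z\ge0$, let $\rho(z)$ be the largest admissible number not exceeding $z$. Then
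\begin{equation}\label{eq-rho}
\tfrac12\min\{z,K\}-\theta\le\rho(z)\le z.
\end{equation}
Let $\lambda=2\lceil\log_2k\rceil+1$. A \emph{$\gamma$-slack network} for $(y,K,\ell)$ is an acyclic directed graph with admissible arc lengths and the following properties. Its vertices include $R$ and $B$, no arc enters $R$ or leaves $B$, every path has at most $\lambda$ arcs, and the shortest-path distances satisfy
\begin{equation}\label{eq-net}
\tfrac1\gamma\min\{s(r,b),K\}-\lambda\theta\le\dist(r,b)\le s(r,b)\qquad\text{for all }(r,b)\in R\times B.
\end{equation}

\begin{lemma}\label{lem-third}
Let $\gamma\ge2$ be a constant and let $m\ge k$. Suppose that for every feasible $y$ and all $K,\ell$, a $\gamma$-slack network can be built in $m(\ell L)^{O(1)}$ time. Then a plan minimizing $\cost_c$ up to an additive error $\zeta W$ can be found in $m^{1+o(1)}L^{O(1)}$ time.
\end{lemma}

We first remove the penalties. Add a red site $r_0$ whose multiplicity is the total blue multiplicity, and a blue site $b_0$ whose multiplicity is the total red multiplicity. Set $c(r,b_0)=\pi(r)$, $c(r_0,b)=\pi(b)$ and $c(r_0,b_0)=0$. Plans now correspond, with the same cost, to \emph{full plans}, which use every site $v$ exactly $\mu(v)$ times and hence have total value $U$. From here on, $y$ is also defined on $r_0,b_0$, and feasibility includes the $k+1$ new pairs. A slack network extends to each new pair by a direct arc of length $\rho(s)$.

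For a full plan $f$, write $c(f)=\sum f(r,b)c(r,b)$, and define $s(f)$ likewise. Then $s(f)=c(f)-\sum_v\mu(v)y(v)$. Let $c^*$ be the least cost of a full plan, and let
\[
\gap(y)=c^*-\sum_v\mu(v)y(v)=\min_fs(f).
\]

\begin{observation}\label{obs-round}
Given a feasible $y$ and a number $G>0$ with $G\ge\gap(y)$, one can compute in $m^{1+o(1)}L^{O(1)}$ time a full plan $f$ with $c(f)\le c^*+2\gamma G$, and a feasible $y'$ with $\gap(y')\le(1-\frac3{4\gamma})G$.
\end{observation}
\begin{proof}
Take $K=2\gamma G$ and the least $\ell$ with $2^\ell\ge8\gamma^2U\lambda$. Then $\ell=O(L)$ and $U\lambda\theta\le G/(4\gamma)$. Build the network, and apply Lemma~\ref{lem-flow} with lengths measured in units of $\theta$, supplies $\mu(r)$ and demands $\mu(b)$. Let $\beta$ be the cost of the flow, in the original units. Decompose the flow into paths. There are at most as many paths as arcs, and each has at most $\lambda$ arcs. Their endpoints define a full plan $f$.

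Put $z(r)=-\pot(r)$ and $z(b)=\pot(b)$. Then $z(r)+z(b)\le\dist(r,b)\le s(r,b)$, so $y'=y+z$ is feasible. On the pairs used by $f$ we have $z(r)+z(b)=\dist(r,b)$. Hence $\beta=\sum f(r,b)\dist(r,b)=\sum_v\mu(v)z(v)$, and $\gap(y')=\gap(y)-\beta$. As $\gap(y')\ge0$, this also gives $\beta\le G$.

Since $f$ is integral, $\sum f(r,b)\min\{s(r,b),K\}\ge\min\{s(f),K\}$. So~\eqref{eq-net} yields
\[
\min\{s(f),K\}\le\gamma(\beta+U\lambda\theta)\le\gamma\beta+G/4<K.
\]
Therefore $\gap(y)\le s(f)\le\gamma\beta+G/4$. It follows that $c(f)-c^*=s(f)-\gap(y)\le2\gamma G$ and
\[
\gap(y')=\gap(y)-\beta\le\Big(1-\frac1\gamma\Big)\gap(y)+\frac G{4\gamma}\le\Big(1-\frac3{4\gamma}\Big)G.\qedhere
\]
\end{proof}

Start with $y=0$ and $G=UW$, which bounds the cost of the empty plan. After $O(L)$ applications of Observation~\ref{obs-round} we have $2\gamma G\le\zeta W$, and one more gives the desired plan. This proves Lemma~\ref{lem-third}.

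\subsection{Solving a well-structured subproblem}\label{sec-subprob}

The heart of the algorithm is a slack network for red and blue sites that are separated by a line in the plane. We describe each site $v$ by its position $x_v$ along the line and its distance $H_v>0$ from the line. Let $T\subseteq\R$ be a finite arithmetic progression of \emph{portals}. It may be very large and is never listed. Put
\begin{equation}\label{eq-portal}
a_v(t)=\|(t-x_v,H_v)\|,\qquad c(r,b)=\min_{t\in T}\big(a_r(t)+a_b(t)\big).
\end{equation}

\begin{lemma}\label{lem-planar}
For the cost function~\eqref{eq-portal} on $k$ sites, every feasible $y$ and all $K,\ell$, a $2$-slack network can be built in $O(k\ell\log^2k\cdot\log(2|T|))$ time.
\end{lemma}

The idea is the following. At each portal, the red sites play a knockout tournament, and so do the blue sites. We write a slack as a sum of the margins by which a site's subtree trails in each round. These margins are nonnegative, so each can be rounded separately, and a rounded margin changes only rarely along the line.

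Let $F_v(t)=a_v(t)-y(v)$. For a set $A$ of sites of one color, let $F_A=\min_{v\in A}F_v$. An \emph{interval} is a set of consecutive portals.

\begin{observation}\label{obs-monotone}
For any two sites $u,v$, the function $F_u-F_v$ is monotone, or is monotone in opposite directions on the two sides of a point that can be computed in constant time.
\end{observation}
\begin{proof}
The function $\varphi(z)=\|(z,1)\|$ is convex, and $a_v(t)=H_v\,\varphi((t-x_v)/H_v)$. The right derivative of $F_v$ is thus $\varphi'_+((t-x_v)/H_v)$, where $\varphi'_+$ is nondecreasing. So $F_u-F_v$ is nondecreasing where the affine function $(t-x_u)/H_u-(t-x_v)/H_v$ is nonnegative, and nonincreasing where it is nonpositive.
\end{proof}

Break ties by a fixed order of the sites. By Observation~\ref{obs-monotone}, the portals where $u$ beats $v$ form an interval or the complement of one. So the sequence of sites attaining $F_A$ along $T$ contains no alternation $u,v,u,v$. By the Davenport--Schinzel bound of order two~\cite{SAg}, $T$ splits into at most $2|A|-1$ intervals, the \emph{pieces} of $F_A$, on each of which one site attains the minimum.

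Build a balanced binary tree with leaves $R$ and another with leaves $B$, and identify each node with its set of leaves. The pieces of a node are obtained from those of its children by $O(1)$ binary searches per piece. For a non-root node $A$ with parent $A^+$, define
\[
\Delta_A=F_A-F_{A^+},\qquad\text{and let}\qquad\Delta_*=F_R+F_B.
\]
Clearly $\Delta_A\ge0$. Also $\Delta_*\ge0$ on $T$, because $y$ is feasible. For all $r\in R$, $b\in B$ and $t\in T$, telescoping gives
\begin{equation}\label{eq-telescope}
F_r(t)+F_b(t)=\sum_{A\ni r}\Delta_A(t)+\Delta_*(t)+\sum_{A\ni b}\Delta_A(t),
\end{equation}
where the sums range over non-root nodes. The minimum of~\eqref{eq-telescope} over $t\in T$ is $s(r,b)$.

\begin{observation}\label{obs-steps}
One can split $T$ into $O(|A^+|\ell)$ intervals on each of which $\rho\circ\Delta_A$ is constant, using $O(|A^+|\ell)$ binary searches.
\end{observation}
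\begin{proof}
Overlay the pieces of $F_A$ and $F_{A^+}$. On each of the $O(|A^+|)$ resulting intervals, $\Delta_A=F_u-F_v$ for fixed $u,v$. This function has at most two monotone parts. On each part, $\rho\circ\Delta_A$ is monotone and takes at most $\ell+2$ values.
\end{proof}

We assign to each node $A$ a partition $\mathcal P_A$ of $T$ into intervals. For a leaf, $\mathcal P_A=\{T\}$. For a node with children $A',A''$, let $\mathcal P_A$ be the common refinement of $\mathcal P_{A'}$, $\mathcal P_{A''}$ and the two partitions that Observation~\ref{obs-steps} gives for $A'$ and $A''$. Breakpoints add up under refinement, so $|\mathcal P_A|=O(|A|\ell\log k)$.

The network has a vertex $(A,I)$ for each node $A$ and each $I\in\mathcal P_A$. The vertex $(\{v\},T)$ is the site $v$. There are three kinds of arcs.
\begin{enumerate}
\item For each non-root red node $A$ and each $I\in\mathcal P_{A^+}$, let $I'\in\mathcal P_A$ be the interval containing $I$. Add an arc from $(A,I')$ to $(A^+,I)$ whose length is the value of $\rho\circ\Delta_A$ on $I$.
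\item Do the same in the blue tree, with the arcs reversed.
\item Overlay $\mathcal P_R$, $\mathcal P_B$ and the pieces of $F_R$ and $F_B$. For each resulting interval $J$, contained in $I\in\mathcal P_R$ and $I'\in\mathcal P_B$, add a \emph{middle} arc from $(R,I)$ to $(B,I')$ of length $\rho(\min_J\Delta_*)$.
\end{enumerate}
On $J$, the function $\Delta_*$ equals $F_r+F_b$ for fixed $r,b$ and is therefore convex, so its minimum is found by binary search. The network has $O(k\ell\log^2k)$ arcs, every path has at most $\lambda$ arcs, and the construction takes the time claimed in Lemma~\ref{lem-planar}.

\begin{observation}\label{obs-dist}
For all $r\in R$ and $b\in B$,
\[
\dist(r,b)=\min_{t\in T}\Big(\sum_{A\ni r}\rho(\Delta_A(t))+\rho(\Delta_*(t))+\sum_{A\ni b}\rho(\Delta_A(t))\Big).
\]
\end{observation}
\begin{proof}
A path from $r$ to $b$ climbs the red tree through shrinking intervals, takes one middle arc, and descends the blue tree through growing intervals. For each middle arc $J$ there is exactly one such path: at each ancestor $A$ of $r$ or $b$, it visits the interval of $\mathcal P_A$ containing $J$. Its tree arcs have lengths $\rho(\Delta_A(t))$, for any $t\in J$. As $\rho$ is nondecreasing, its length is the minimum of the displayed sum over $t\in J$. Finally, the intervals $J$ partition $T$.
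\end{proof}

The right side of~\eqref{eq-telescope} has at most $\lambda$ terms $z_i$, all nonnegative. By~\eqref{eq-rho},
\[
\tfrac12\min\Big\{\sum_iz_i,K\Big\}-\lambda\theta\le\sum_i\rho(z_i)\le\sum_iz_i.
\]
Minimizing over $t$ and using Observation~\ref{obs-dist} gives~\eqref{eq-net} with $\gamma=2$. This proves Lemma~\ref{lem-planar}.

\subsection{Putting everything together}\label{sec-together}

To apply Lemma~\ref{lem-planar} to arbitrary sites in $\R^d$, we compress all coordinates but one into a distance from a line.

\begin{lemma}\label{lem-star}
Let $R,B$ consist of $k$ sites in $\R^e$, for a fixed $e\ge1$, and let $0<\eta\le1$. In $O(k\eta^{-(e-1)/2}\log^{O(1)}k)$ time, one can cover $R\times B$ by blocks whose total size obeys the same bound. Each block has a function $h\ge0$ on its sites such that all its pairs satisfy
\[
\|r-b\|\le h(r)+h(b)\le(1+\eta)\|r-b\|.
\]
For $e=1$, the first inequality is an equality.
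\end{lemma}
\begin{proof}
For $e=1$, apply Fact~\ref{fact-range} to the comparisons $r\le b$ and $b<r$. In each block, $|r-b|$ is a function of $r$ plus a function of $b$, and we normalize.

For $e>1$, apply induction to the first $e-1$ coordinates with parameter $\eta/3$, and fix one block. Let $z(r,b)=(r_e,h(r))+(-b_e,h(b))\in\R^2$. Then $\|r-b\|\le\|z(r,b)\|\le(1+\eta/3)\|r-b\|$. Inscribe in the planar unit ball a convex polygon with $O(\eta^{-1/2})$ sides that contains the ball shrunk by the factor $1+\eta/3$. (Choose the vertices so that each boundary arc has length and total turning at most a small multiple of $\sqrt\eta$; this is the planar case of~\cite{Du}.) On the cone spanned by a side, the gauge of the polygon is a linear function $\omega$ with $\|z\|\le\omega(z)\le(1+\eta/3)\|z\|$. Membership of $z(r,b)$ in this cone amounts to two comparisons, to which we apply Fact~\ref{fact-range}. In each new block, $\omega(z(r,b))$ is a function of $r$ plus a function of $b$, and we normalize. Since $(1+\eta/3)^2\le1+\eta$, the lemma follows.
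\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-transport}(i)]
Scale and translate so that $W=1$ and all first coordinates lie in $[0,1]$. Apply Lemma~\ref{lem-star} to the last $d-1$ coordinates. For a pair in the $j$-th block, let $c_j(r,b)=\|(r_1-b_1,h_j(r)+h_j(b))\|$. Let $c(r,b)$ be the minimum of $c_j(r,b)$ over the blocks containing $(r,b)$. Then $\|r-b\|\le c(r,b)\le(1+\eta)\|r-b\|$, and $c(r,b)=\|r-b\|$ if $d=2$.

Let $\xi=\zeta/(8U)$ and $T=\xi\mathbb Z\cap[0,1]$. Let $\tilde c_j$ be the cost~\eqref{eq-portal} on the $j$-th block, with $x_v=v_1$ and $H_v=h_j(v)+\xi$. The segment from $(x_r,-H_r)$ to $(x_b,H_b)$ has length between $c_j(r,b)$ and $c_j(r,b)+2\xi$, and it crosses the horizontal axis within distance $\xi$ of $T$. Hence $c_j\le\tilde c_j\le c_j+4\xi$. With $\tilde c=\min_j\tilde c_j$, every plan $f$ therefore satisfies $0\le\cost_{\tilde c}(f)-\cost_c(f)\le\zeta/2$.

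If $y$ is feasible for $\tilde c$, then it is feasible for every $\tilde c_j$. Build the network of Lemma~\ref{lem-planar} for each block, and glue these networks at the sites. No path passes through a site, so distances, like slacks, are minima over the blocks. The result is thus a $2$-slack network for $\tilde c$. As $\log|T|=O(L)$, we can apply Lemma~\ref{lem-third} to $\tilde c$, with accuracy $\zeta/2$ and $m=k\eta^{-(d-2)/2}\log^{O(1)}k$.
\end{proof}

We now remove the assumption~\eqref{eq-ann}.

\begin{lemma}\label{lem-ann}
If there are two colors, a function $\ann$ satisfying~\eqref{eq-ann} can be computed in $O(n\log n+n\tau\log(1/\eta))$ time.
\end{lemma}
\begin{proof}
By symmetry, we treat only the red points. Fact~\ref{fact-ann} gives each red $u$ an integer $i$ with $2^{i-1}\le\phi(u)<2^{i+1}$. Group the red points by $i$ and by the dyadic cell of side $2^{i+1}$ containing them. The nearest blue neighbors of a group lie in the $3^d$ cells equal or adjacent to its cell. Divide these into \emph{fine} dyadic cells of side $\eta2^i$. From each fine cell, select one point of the group (a \emph{query}) and one blue point (a \emph{candidate}), whenever they exist.

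To find the candidates, locate the $3^d$ cells in the compressed quadtree of the blue points, and descend until the nodes fit into fine cells. If the descent passes $\nu$ internal nodes, it takes $O(\log n+\nu)$ time and yields $O(1+\nu)$ candidates. A node is passed only if its side lies in $(\eta2^i,2^{i+1}]$. This holds for $O(\log(1/\eta))$ values of $i$, and for each of them at most $3^d$ groups pass the node. So there are $O(n\log(1/\eta))$ queries and candidates in total.

For each group, form a transport instance with $W=24d\cdot2^i$, so that all distances are at most $W/4$. Queries have multiplicity $1$ and penalty $W$. Candidates have penalty $0$ and multiplicity equal to the number of queries. The instance is small and has $U\le k^2$, so an $(\eta,\eta^4)$-optimal plan takes $O(\tau k)$ time. The queries do not compete for candidates. Hence the plan assigns each query to a candidate whose distance is at most $1+\eta$ times the least possible, plus $\eta^4W$. For each $u$ in the group, let $\ann(u)$ be the candidate assigned to the query in its fine cell. All additive errors are $O(\eta2^i)=O(\eta)\phi(u)$.
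\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-main}(i) and~\ref{thm-high}]
By Lemmas~\ref{lem-cover}, \ref{lem-first}, \ref{lem-second} and~\ref{lem-ann}, a $(1+\eps)$-approximation takes $O(n\log n+n\tau\log(1/\eta))$ time. To bound $\tau$, consider a small instance, and let $N=\max\{k,\sqrt U\}$ and $\zeta=\eta^4$. Since $\log k=O(\log(1/\eta))$, we have $L=O(\log(N/k)+\log(1/\eta))$. Thus $kL^{O(1)}=O(N\log^{O(1)}(1/\eta))$.

Theorem~\ref{thm-transport}(i) and $k=O(\eta^{-4d})$ now give $\tau=(1/\eta)^{(d-2)/2+o(1)}$, which proves Theorem~\ref{thm-main}(i). For $d=2$, using $k\le n$ instead gives $\tau=n^{o(1)}\log^{O(1)}(1/\eta)$, which proves Theorem~\ref{thm-high}(i). In the same way, Theorem~\ref{thm-high}(ii) follows from Theorem~\ref{thm-transport}(ii), which is proved in the next section.
\end{proof}

\paragraph{Generalization to more colors.}
The number of colors matters only in Lemmas~\ref{lem-second} and~\ref{lem-ann}. In Lemma~\ref{lem-second}, the cells are still monochromatic, and we allow a plan to use any two sites of different colors. An optimal plan is then a maximum-weight $b$-matching on the $k$ sites, with $b=\mu$ and weights $\pi(u)+\pi(v)-\|u-v\|$. It can be found in strongly polynomial time~\cite{An}, that is, in $k^{O(1)}\le|Q|\eta^{-O(d)}$ time.

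In Lemma~\ref{lem-ann}, we group the points of all colors together and use the quadtree of $S$. Each node stores two of its points with different colors, or one point if it is monochromatic, and these serve as the candidates. A fine cell containing a query is monochromatic, because its diameter is less than $2^{i-1}$. Each query scans its $O(\eta^{-d})$ candidates for the nearest foreign one. The total time is $O(n\log n)+n\eta^{-O(d)}$, which proves Theorem~\ref{thm-main}(ii).

\section{High accuracy in higher dimensions}\label{sec-high}

In this section the norm is Euclidean and $c(r,b)=\|r-b\|$. Theorem~\ref{thm-transport}(ii) follows from Lemma~\ref{lem-third} and the next lemma, applied with a smaller $\delta$.

\begin{lemma}\label{lem-euclid}
For every feasible $y$ and all $K,\ell$, a $16(d+3)$-slack network can be built in $O(\ell k^{2-2/(\lfloor d/2\rfloor+2)+\delta})$ time.
\end{lemma}

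We again write slacks as short sums of nonnegative terms. Say that a function \emph{factors} on a block if it equals $\sum_i\alpha_i(r)\beta_i(b)$ there, for at most $d+3$ pairs of explicitly given nonnegative functions $\alpha_i,\beta_i$. The following observation uses the sampling scheme behind halfspace emptiness searching~\cite{Cl,Ma92}.

\begin{observation}\label{obs-factor}
Let $X,Y$ be families of $k$ nonzero vectors in total in $\R^{d+3}$, with $\langle u,v\rangle\ge0$ for all $u\in X$ and $v\in Y$. Let $q=\lfloor d/2\rfloor+1$. In $O(k^{2q/(q+1)+\delta})$ time, one can cover $X\times Y$ by blocks on which the inner product factors, and whose total size obeys the same bound.
\end{observation}
\begin{proof}
Let $t$ be a large constant. In linear time, compute a $(1/t)$-net $N\subseteq Y$ of size $O(t\log t)$ for open halfspaces~\cite{Ma95}. Thus every vector of the cone $C=\{x:\langle x,v\rangle\ge0\text{ for all }v\in N\}$ has negative inner product with at most $|Y|/t$ members of $Y$. Note that $X\subseteq C$. The part of $C$ in each orthant is a cone over a polytope of dimension at most $d+2$ with $O(t\log t)$ facets. By the upper bound theorem, bottom-vertex triangulation~\cite{Cl} divides $C$ into $O((t\log t)^q)$ simplicial cones. Split $X$ into $O((t\log t)^q)$ groups, each lying in one of these cones and having at most $\lceil|X|/t^q\rceil$ members.

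Consider a group $X'$ whose cone has generators $g_i$. There are at most $d+3$ of them. Let $Y'$ consist of those $v\in Y$ with $\langle g_i,v\rangle<0$ for some $i$, so that $|Y'|\le(d+3)|Y|/t$. Each $u\in X'$ is a combination $\sum_i\alpha_i(u)g_i$ with $\alpha_i(u)\ge0$. Hence $\langle u,v\rangle=\sum_i\alpha_i(u)\langle g_i,v\rangle$ factors on $X'\times(Y\setminus Y')$, and we output this block.

Apply the same step to each remaining product $X'\times Y'$, with the roles of the two sides exchanged. This leaves $O((t\log t)^{2q})$ products of size $O(k/t^{q+1})$, with constants independent of $t$, and we recurse on them. Products of constant size are covered by single pairs. The time and the output size satisfy $\mathcal T(k)\le O((t\log t)^{2q})\,\mathcal T(O(k/t^{q+1}))+O_t(k)$, which gives the claim when $t$ is large enough.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-euclid}]
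Write $w=y(r)+y(b)$, so that $s=c-w\ge0$. Apply Lemma~\ref{lem-star} with $e=d$ and $\eta=1$. Using Fact~\ref{fact-range}, refine the blocks according to whether $w>0$ and whether $h(r)\ge h(b)$. We define in each block an estimate $\hat s$ with $s/8\le\hat s\le s$.

If $w\le0$, let $\hat s=\frac12(h(r)+h(b)-w)\in[s/2,s]$. After normalizing, this has the form $\alpha(r)\cdot1+1\cdot\beta(b)$ with $\alpha,\beta\ge0$, so it factors.

If $w>0$, let $h^*=\max\{h(r),h(b)\}$. It is positive and, within the block, is a function of $r$ alone or of $b$ alone. Since $c/2\le h^*\le2c$ and $c\le c+w\le2c$,
\[
\hat s:=\frac{c^2-w^2}{4h^*}=s\cdot\frac{c+w}{4h^*}\in[s/8,s].
\]
The numerator $c^2-w^2$ is nonnegative, and it is the inner product of the vectors
\[
\big(\|r\|^2-y(r)^2,\ 1,\ -2r,\ -2y(r)\big)\quad\text{and}\quad\big(1,\ \|b\|^2-y(b)^2,\ b,\ y(b)\big)
\]
in $\R^{d+3}$. So Observation~\ref{obs-factor} covers the block by blocks on which $\hat s$ factors.

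In each final block, let $s'=\max_i\alpha_i(r)\beta_i(b)$. Then $s/(8(d+3))\le s'\le s$. For an admissible $z$, let $z^+$ be the next admissible number, with $K^+=\infty$. The condition $s'<z^+$ consists of the comparisons $\alpha_i(r)<z^+/\beta_i(b)$, where division by zero gives $\infty$. Cover the pairs satisfying it by Fact~\ref{fact-range}. For each block so obtained, create a vertex with arcs of length $z$ from its red sites and arcs of length $0$ to its blue sites. The shortest path from $r$ to $b$ contributed by a final block has length $\rho(s')$. Now~\eqref{eq-rho} gives~\eqref{eq-net} with $\gamma=16(d+3)$. Finally, $2q/(q+1)=2-2/(\lfloor d/2\rfloor+2)$, and the logarithmic factors are absorbed by adjusting $\delta$.
\end{proof}

\section{Conclusion and future work}\label{sec-conclusion}

We showed that two-color many-to-many matching in the plane can be solved to high accuracy in almost-linear time, and we improved the known bounds in higher dimensions. Three natural strengthenings are not proved here.

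First, for more than two colors our dependence on $1/\eps$ remains polynomial. The flow computation in Section~\ref{sec-third} would have to be replaced by weighted non-bipartite matching, for which we know no almost-linear algorithm. Second, our algorithms are not exact. They return an optimum once $\eps$ is below the relative difference between the two smallest distinct solution values, but for sums of square roots no sufficiently good bound on this difference is known. A subquadratic exact algorithm for real coordinates in the Euclidean plane remains open. Third, we do not claim that our exponents are optimal for $d\ge3$. The problem contains nearest-neighbor search for all red points, as one sees by placing an extra red point very close to each blue point. On the other hand, a near-linear algorithm for Euclidean minimum spanning trees in $\R^3$, and hence for the bichromatic closest pair, has just been announced~\cite{EMST}. It would be interesting to know whether slack networks of near-linear size also exist in $\R^3$.

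\end{document}
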